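\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{spt}

\begin{document}
\title{Superminimizers and the Cartan property for $1\le p<\infty$ in metric spaces
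\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, bounded variation,
superminimizer, fine topology, Cartan property, Wiener criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality, we show that a set which is $1$-thin at a point is separated from that point by a single $1$-superminimizer. Previously two were needed. Conversely, a set is $1$-thin if such a separation is possible for every comparable measure. In dimensions greater than one, we determine up to a constant factor how many $1$-superminimizers an arbitrary set requires, and thereby identify the $1$-superminimizer topology. Finally we prove the Cartan property for $p$-superminimizers defined by upper gradients, $1<p<\infty$, and deduce the necessity part of the Wiener criterion in metric spaces.
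\end{abstract}

\section{Introduction}

Thinness of a set $A$ at a point $x$ is a condition on capacities. The \emph{Cartan property} turns it into a statement about functions: some superharmonic function is strictly smaller at $x$ than its lower limit along $A$. For the $p$-Laplace equation, $1<p<\infty$, this is due to Kilpel\"ainen and Mal\'y \cite{KM}, who used it to prove the necessity of the Wiener criterion; see \cite{Mik} for the weighted case. In a metric space with a doubling measure and a Poincar\'e inequality, one works with superminimizers of the upper gradient energy, and no equation is given; see Section \ref{sec:prel} for the setting. Here Bj\"orn, Bj\"orn, and Latvala \cite{BBL-WC} proved a \emph{weak} Cartan property, involving the maximum of two functions. They showed that one function is enough at points of nonzero capacity, and also for Cheeger superharmonic functions, which do satisfy an equation \cite{BBL-CCK}. Both papers leave the general case open, along with the necessity of the Wiener criterion.

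For $p=1$ the energy is the total variation. Thinness in this case was defined by Lahti \cite{L-FC}, who then proved the following weak Cartan property in \cite[Theorem 1.1]{L}. If $A$ is $1$-thin at $x\notin A$, there are two $1$-superminimizers in a ball $B(x,R)$ with $\max\{u_1^\wedge,u_2^\wedge\}=1$ in $A\cap B(x,R)$ and $u_1^\vee(x)=u_2^\vee(x)=0$. Again, one function was obtained at points of nonzero capacity. The weak property is applied in \cite{L-CK}, and in \cite{L-NC} the pair is replaced by a Newton-Sobolev function, which is no longer a superminimizer. A nonlocal version, with finitely many superminimizers, was recently given in \cite{LLN}.

Our main result is the Cartan property itself, at every point and for every exponent. As far as we know, the case $p=1$ is new also in $\R^n$.

\begin{theorem}\label{thm:Cartan}
Let $1\le p<\infty$, let $A\subset X$ be $p$-thin at $x\in X\setminus A$, and let $\eps>0$. Then there exist $R>0$ and $u\colon X\to[0,1]$ such that $u$ is a $p$-superminimizer in $B(x,R)$,
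\[
u^\wedge=1\ \text{ in }A\cap B(x,R),\qquad\text{and}\qquad u^\vee(x)<\eps .
\]
If $p=1$, we can take $u=\chi_E$ for a set $E$ of finite perimeter, with $u^\vee(x)=0$.
\end{theorem}

For $p=1$ we prove more in Theorem \ref{thm:Cartan in text}: thinness can be relaxed to a smallness condition, and there is also a $1$-superminimizer $u\in\BV(X)$ with $u^\vee(x)=0$ for which $u^\wedge$ tends to infinity along $A$.

To discuss converses, let $x\notin A$ and let $N(A,x)$ be the least $N\ge1$ for which there are $1$-superminimizers $u_1,\ldots,u_N$ in some ball $B(x,R)$ with
\[
\max_i u_i^\vee(x)<1\qquad\text{and}\qquad \max_i u_i^\vee\ge 1\ \text{ in }A\cap B(x,R).
\]
If there is no such $N$, let $N(A,x):=\infty$. An example in \cite[Section 5]{L} shows that $N(A,x)=1$ does not imply $1$-thinness. However, the following holds.

\begin{theorem}\label{thm:converse}
Let $x\in X\setminus A$. Then $A$ is $1$-thin at $x$ if and only if $N(A,x)=1$ in the space $(X,d,w\mu)$ for every Borel function $w$ with $0<\inf w\le\sup w<\infty$.
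\end{theorem}

Next we consider arbitrary sets. With $\cH_R$ denoting the Hausdorff content of codimension one, let
\[
\Lambda(A,x):=\sup_{0<\delta\le a\le1}\ \limsup_{r\to0}\ \sup_{y\in B(x,r)}
ar\,\frac{\cH_{\delta r}(A\cap B(y,ar))}{\mu(B(y,ar))}.
\]
We say that $\mu$ has \emph{dimension greater than one near $x$} if for some $q>1$, $C_0\ge1$, and $r_0>0$,
\begin{equation}\label{eq:dimension}
\frac{\mu(B(y,\rho))}{\mu(B(y,r))}\le C_0\Big(\frac\rho r\Big)^q
\quad\text{for all }y\in B(x,r_0)\text{ and }0<\rho\le r\le r_0 .
\end{equation}
This holds in $\R^n$ for $n\ge2$, and in any Ahlfors $q$-regular space with $q>1$.

\begin{theorem}\label{thm:count}
Let $x\in X\setminus A$. Then $\Lambda(A,x)\le CN(A,x)$, where $C$ depends only on the doubling and Poincar\'e constants. If \eqref{eq:dimension} holds, then
\[
N(A,x)\le 1+C'\Lambda(A,x),
\]
where $C'$ depends in addition on $q$ and $C_0$.
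\end{theorem}

Under \eqref{eq:dimension}, this identifies the $1$-superminimizer topology, which was shown in \cite{L} to contain the $1$-fine topology, sometimes strictly; see Corollary \ref{cor:topology}. The assumption cannot be omitted. In fact, Example \ref{ex:comb} shows that in general spaces a bounded change of the measure can change $N(A,x)$ from $1$ to $\infty$.

For $p>1$, the estimate behind Theorem \ref{thm:Cartan} completes the Wiener criterion. The ``if'' part below is from \cite{BMS,JB-F}. The ``only if'' part was known for Cheeger $p$-harmonic functions \cite{JB-W}.

\begin{theorem}\label{thm:Wiener}
Let $1<p<\infty$ and let $\Om\subset X$ be a bounded open set with $\capa_p(X\setminus\Om)>0$. Then $x\in\partial\Om$ is regular for $p$-harmonic functions if and only if $X\setminus\Om$ is not $p$-thin at $x$.
\end{theorem}

The two functions in \cite{BBL-WC,L} arise from dividing $A$ between alternating annuli. We instead solve one obstacle problem and compare its solution, ball by ball, with a competitor containing a test function for the local capacity of $A$. For $p=1$ this gives a De Giorgi-type decay of density. For $p>1$ it gives a Caccioppoli inequality in which a capacity takes the place of the Riesz measure, and after that the method of \cite{KM} applies.

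\section{Preliminaries}\label{sec:prel}

We work in a complete metric space $(X,d)$ with at least two points, carrying a Borel regular outer measure $\mu$ such that $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B=B(x,r)$. Here $aB:=B(x,ar)$. We assume the $(1,p)$-Poincar\'e inequality
\[
\fint_B|u-u_B|\,d\mu\le C_Pr\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\]
for all balls, all $u\in L^1_\loc(X)$, and all upper gradients $g$ of $u$. In Sections \ref{sec:super}--\ref{sec:topology} we have $p=1$, and in Section \ref{sec:p} we have $p>1$. Unless otherwise stated, constants $C,C_1,\ldots$ depend only on $p,C_d,C_P,\lambda$. Our arguments are local, and radii are tacitly less than $\frac1{32}\diam X$. By doubling, there is $Q>1$ such that
\begin{equation}\label{eq:Q}
\mu(B(y,\rho))\ge C^{-1}(\rho/r)^Q\mu(B(x,r))\quad\text{for }y\in B(x,r),\ \rho\le r.
\end{equation}
For a ball $B$ of radius $r$ we write $h(B):=\mu(B)/r$. The content $\cH_R(A)$ is the infimum of $\sum_ih(B_i)$ over finite or countable coverings of $A$ by balls of radius at most $R$, and $\cH:=\lim_{R\to0}\cH_R$.

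We refer to \cite{BB} for the Newton-Sobolev space $N^{1,p}(X)$, the minimal $p$-weak upper gradient $g_u$ and its calculus, and the Sobolev capacity $\capa_p$. By $N^{1,p}_0(\Om)$ we mean the functions in $N^{1,p}(X)$ that vanish outside the open set $\Om$. Our standard cutoff function is
\[
\eta_B:=\big(1-2\dist(\cdot,\tfrac12B)/r\big)_+ .
\]
It equals $1$ in $\frac12B$, vanishes outside $B$, and satisfies $g_{\eta_B}\le(2/r)\chi_B$. By \cite[Theorems 4.21 and 5.51]{BB}, there is $\kappa=\kappa(p,C_d)>1$ such that
\begin{equation}\label{eq:Sobolev}
\Big(\fint_B|u|^{\kappa p}\,d\mu\Big)^{1/\kappa}\le Cr^p\fint_Bg_u^p\,d\mu
\quad\text{for all }u\in N_0^{1,p}(B).
\end{equation}

The variational capacity $\rcapa_p(A,\Om)$ is the infimum of $\int_Xg_u^p\,d\mu$ over $u\in N_0^{1,p}(\Om)$ with $u\ge1$ in $A$. We may assume $0\le u\le1$. It is countably subadditive in $A$, and for $A\Subset\Om$ with $\Om$ bounded, it is the infimum of $\rcapa_p(U,\Om)$ over open sets $U\supset A$ \cite[Theorem 6.19]{BB}. Put
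\[
c_p(A,B):=r^p\,\frac{\rcapa_p(A\cap B,2B)}{\mu(B)} .
\]
A set $A$ is \emph{$1$-thin} at $x$ if $c_1(A,B(x,r))\to0$ as $r\to0$. For $p>1$, it is \emph{$p$-thin} at $x$ if $c_p(A,B(x,r))^{1/(p-1)}$ is integrable near $0$ with respect to $dr/r$.

If $B'\subset B$ are balls with radii $r'\le r$, then multiplying test functions by $\eta_{2B'}$ and using \eqref{eq:Sobolev} and \eqref{eq:Q} gives
\begin{equation}\label{eq:compare}
c_p(A,B')\le C(r/r')^Qc_p(A,B).
\end{equation}
Using the functions $\eta_{2B_i}$ for the balls $B_i$ of a covering, we also get
\begin{equation}\label{eq:cap content}
\rcapa_1(A\cap B,2B)\le C\cH_{r/4}(A\cap B).
\end{equation}

The approximate limit $u^\vee(x)$ is the infimum of the numbers $t$ for which $\{u>t\}$ has density zero at $x$, and $u^\wedge:=-(-u)^\vee$. The set $\partial^*E$ consists of the points where $E$ has neither density zero nor density one.

In the rest of this section $p=1$. Following \cite{M}, the total variation $\Vert Du\Vert(\Om)$ is the infimum of $\liminf_i\int_\Om g_{u_i}\,d\mu$ over locally Lipschitz functions $u_i\to u$ in $L^1_\loc(\Om)$. The class $\BV(\Om)$ consists of the $u\in L^1(\Om)$ for which it is finite, and then $\Vert Du\Vert$ extends to a Radon measure. We write $P(E,\cdot):=\Vert D\chi_E\Vert$. The total variation is subadditive in $u$ and lower semicontinuous under $L^1_\loc$-convergence, and $\Vert Du\Vert(X)\le\int_Xg_u\,d\mu$ for $u\in N^{1,1}(X)$. We use the following standard facts, see \cite{M}, \cite[Lemma 3.2]{HKLS}, and \cite[Section 2]{L}:
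\begin{gather}
\Vert Du\Vert(\Om)=\int_\R P(\{u>t\},\Om)\,dt,\label{eq:coarea}\\
\Vert D\max\{u,v\}\Vert(\Om)+\Vert D\min\{u,v\}\Vert(\Om)\le\Vert Du\Vert(\Om)+\Vert Dv\Vert(\Om),\label{eq:lattice}\\
\Vert D(\eta u)\Vert(X)\le\int_X\eta\,d\Vert Du\Vert+\int_X|u|g_\eta\,d\mu,\label{eq:Leibniz}\\
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le2C_Pr\,P(E,\lambda B),\label{eq:iso}\\
\Big(\fint_B|u|^\kappa\,d\mu\Big)^{1/\kappa}\le C\,\frac{\Vert Du\Vert(X)}{h(B)}
\quad\text{if }u=0\text{ outside }B.\label{eq:BV Sobolev}
\end{gather}
In \eqref{eq:Leibniz}, $u\in\BV(X)$ and $\eta\colon X\to[0,1]$ is Lipschitz.

Finally, let $P(E,X)<\infty$. By Ambrosio \cite[Theorems 5.3 and 5.4]{A}, the measure $P(E,\cdot)$ is concentrated on $\partial^*E$, and for some $\theta_*=\theta_*(C_d,C_P,\lambda)\in(0,\frac12]$,
\begin{equation}\label{eq:Ambrosio}
\liminf_{r\to0}\frac{\mu(E\cap B(z,r))}{\mu(B(z,r))}\ge\theta_*
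\quad\text{for }\cH\text{-a.e. }z\in\partial^*E .
\end{equation}
The first of these facts, \eqref{eq:coarea}, and dominated convergence show that
\begin{equation}\label{eq:no atom}
\lim_{r\to0}\Vert Dv\Vert(B(x,r))=0\quad\text{if }0\le v\in\BV(X)\text{ and }v^\vee(x)=0 .
\end{equation}

\section{Superminimizers and obstacle problems}\label{sec:super}

In this section we prove the three estimates on which the case $p=1$ rests.

\begin{definition}
A function $u\in\BV_\loc(\Om)$ is a \emph{$1$-superminimizer} in $\Om$ if $\Vert Du\Vert(U)\le\Vert D(u+\varphi)\Vert(U)$ whenever $0\le\varphi\in\BV(\Om)$ and $U$ is an open set with $\supp\varphi\Subset U\Subset\Om$.
\end{definition}

Let $\cK_\psi(\Om)$ be the class of $u\in\BV(X)$ with $u\ge\psi$ a.e. in $\Om$ and $u=0$ a.e. outside $\Om$. A \emph{solution} of the $\cK_\psi(\Om)$-obstacle problem minimizes $\Vert Du\Vert(X)$ in this class, and it is a $1$-superminimizer in $\Om$. We identify sets with their characteristic functions. By \cite[Proposition 3.4, Lemma 3.6]{L}, the $\cK_\psi(2B)$-obstacle problem has a solution whenever the class is nonempty, and for $W\subset B$, the $\cK_W(2B)$-obstacle problem is solved by a set $E\subset 2B$ with
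\begin{equation}\label{eq:solution}
P(E,X)\le\rcapa_1(W,2B).
\end{equation}

\begin{lemma}\label{lem:truncation}
Let $u$ be a $1$-superminimizer in $\Om$ and let $s<t$. Then
\[
v:=\frac{\min\{\max\{u,s\},t\}-s}{t-s}
\]
is a $1$-superminimizer in $\Om$. If $\phi\colon X\to[0,1]$ is Lipschitz, has compact support in $\Om$, and equals $1$ in an open set $V$, then
\[
\Vert Dv\Vert(V)\le\int_Xg_\phi\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\tilde v:=(t-s)v$, and let $\varphi$ and $U$ be as in the definition. By \eqref{eq:coarea} and subadditivity,
\begin{align*}
\Vert D\tilde v\Vert(U)+\Vert D(u-\tilde v)\Vert(U)&=\Vert Du\Vert(U)\le\Vert D(u+\varphi)\Vert(U)\\
&\le\Vert D(\tilde v+\varphi)\Vert(U)+\Vert D(u-\tilde v)\Vert(U).
\end{align*}
This proves the first claim. Testing $v$ with $(\phi-v)_+$ gives $\Vert Dv\Vert(U)\le\Vert D\max\{v,\phi\}\Vert(U)$ for $\supp\phi\Subset U\Subset\Om$. By \eqref{eq:lattice}, it follows that $\Vert D\min\{v,\phi\}\Vert(U)\le\Vert D\phi\Vert(U)$, and $\min\{v,\phi\}=v$ in $V$.
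\end{proof}

We call $v$ \emph{normalized} at $x$ if $v\in\BV(X)$, $0\le v\le1$, $v^\vee(x)=0$, and $v$ is a $1$-superminimizer in a neighborhood of $x$. The functions in the definition of $N(A,x)$ can be taken to be normalized: apply Lemma \ref{lem:truncation} with $u_i^\vee(x)<s<t=1$, multiply by a cutoff function, and decrease $R$.

The next proof is the usual argument for the boxing inequality, cf. \cite{KKST}, with control of the radii.

\begin{lemma}\label{lem:boxing}
Let $v\in\BV(X)$ with $0\le v\le1$ and $v^\vee(x)=0$, and let $0<\delta\le a\le1$. Then for all sufficiently small $r$ and all $y\in B(x,r)$,
\[
\cH_{\delta r}(\{v^\vee=1\}\cap B(y,ar))\le C\Vert Dv\Vert(B(y,2ar)).
\]
\end{lemma}

\begin{proof}
Let $\rho:=\delta r/(5\lambda)$. Since $\{v>\frac12\}$ has density zero at $x$, \eqref{eq:Q} shows that for small $r$,
\[
\mu(\{v>\tfrac12\}\cap B(z,\rho))\le\tfrac12\theta_*\mu(B(z,\rho))\quad\text{for all }z\in B(x,2r).
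\]
By \eqref{eq:coarea}, choose $t\in(\frac12,1)$ such that $E:=\{v>t\}$ has finite perimeter and $P(E,B(y,2ar))\le2\Vert Dv\Vert(B(y,2ar))$. At every point of $S:=\{v^\vee=1\}\cap B(y,ar)$, the set $E$ has positive upper density. By \eqref{eq:Ambrosio}, for $\cH$-a.e. $z\in S$ there is therefore a least $k\ge1$ such that $E$ occupies more than the fraction $\theta_*/2$ of $B(z,2^{-k}\rho)$. For $B_z:=B(z,2^{1-k}\rho)$ we then have
\[
\frac{\theta_*}{2C_d}\le\frac{\mu(E\cap B_z)}{\mu(B_z)}\le\frac12 ,
\]
and so $h(B_z)\le CP(E,\lambda B_z)$ by \eqref{eq:iso}. Choose disjoint balls $\lambda B_{z_i}$ such that the balls $5\lambda B_{z_i}$ cover $\cH$-almost all of $S$. The latter have radii at most $\delta r$, and the former lie in $B(y,2ar)$. Summing over $i$ completes the proof.
\end{proof}

In particular, by \eqref{eq:cap content}, such a function $v$ satisfies
\begin{equation}\label{eq:cap by variation}
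c_1(\{v^\vee=1\},B(x,r))\le C\,\frac{\Vert Dv\Vert(B(x,2r))}{h(B(x,r))}\quad\text{for all small }r.
\end{equation}

The following density estimate is of De Giorgi type; cf. \cite{ZZ} and \cite[Section 3]{L}. Its point is that the ball may meet the obstacle.

\begin{proposition}\label{prop:decay}
Let $W\subset B(x,R)$ and let $E$ solve the $\cK_W(B(x,2R))$-obstacle problem. Write $\theta(B):=\mu(E\cap B)/\mu(B)$. If $B$ is a ball of radius $r$ with $2B\subset B(x,2R)$, then
\begin{align}
P(E,\tfrac12B)&\le Ch(B)\big(\theta(B)+c_1(W,B)\big),\label{eq:perimeter}\\
\theta(B(z,r/4))&\le C_1\big(\theta(B)+c_1(W,B)\big)^\kappa\quad\text{for all }z\in\tfrac14B.\label{eq:decay}
\end{align}
\end{proposition}

\begin{proof}
Let $\eta:=\eta_B$ and let $v\ge0$ be a test function for $\rcapa_1(W\cap B,2B)$. Then $(1-\eta)\chi_E+v\in\cK_W(B(x,2R))$. By minimality and \eqref{eq:Leibniz},
\[
P(E,X)\le\int_X(1-\eta)\,d\Vert D\chi_E\Vert+\frac2r\mu(E\cap B)+\int_Xg_v\,d\mu .
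\]
Taking the infimum over $v$, we get
\[
\int_X\eta\,d\Vert D\chi_E\Vert\le h(B)\big(2\theta(B)+c_1(W,B)\big),
\]
which gives \eqref{eq:perimeter}. Another application of \eqref{eq:Leibniz} yields
\[
\Vert D(\eta\chi_E)\Vert(X)\le h(B)\big(4\theta(B)+c_1(W,B)\big).
\]
Now \eqref{eq:decay} follows from \eqref{eq:BV Sobolev} and \eqref{eq:Q}, because $\eta=1$ in $B(z,r/4)$.
\end{proof}

\section{The Cartan property for $p=1$}\label{sec:Cartan}

In this section we prove Theorem \ref{thm:Cartan} for $p=1$, as well as its converse. Define
\[
\Theta(A,x):=\sup_{0<a\le1}\ \limsup_{r\to0}\ \sup_{y\in B(x,r)}c_1(A,B(y,ar)).
\]
Since $B(y,ar)\subset B(x,2r)$, \eqref{eq:compare} shows that $A$ is $1$-thin at $x$ exactly when $\Theta(A,x)=0$. We first extend \cite[Lemma 4.4]{L} to this quantity.

\begin{lemma}\label{lem:open}
If $x\notin A$, there is an open set $W\supset A$ with $\Theta(W,x)\le C_2\Theta(A,x)$.
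\end{lemma}

\begin{proof}
For all large integers $k$ and all $m=0,\ldots,k$, choose a finite set $Z_{k,m}\subset B(x,2^{-k})$ such that the balls $B(z,2^{-k-m})$, $z\in Z_{k,m}$, cover $B(x,2^{-k})$. For each ball $B=B(z,2^{1-k-m})$ with $z\in Z_{k,m}$, take an open set $U_B\supset A\cap2B$ with
\[
\rcapa_1(U_B,4B)\le\rcapa_1(A\cap2B,4B)+h(2B)/k .
\]
Every neighborhood of $x$ contains all but finitely many of these balls. Hence $\{x\}\cup\bigcup_B(\overline B\setminus U_B)$ is closed. Its complement $W$ contains $A$, and $W\cap B\subset U_B$ for each $B$.

Fix $a$, and take $m$ with $2^{-m-1}<a\le2^{-m}$. Let $2^{-k-1}<r\le2^{-k}$ with $k$ large, and let $y\in B(x,r)$. Then $B(y,ar)$ lies in one of the balls $B=B(z,2^{1-k-m})$, and by \eqref{eq:compare},
\[
c_1(W,B(y,ar))\le Cc_1(W\cap B,2B)\le C\big(c_1(A,2B)+1/k\big).
\]
Here $2B=B(z,2^{-m}r')$ with $r'=2^{2-k}$ and $z\in B(x,r')$. Letting $k\to\infty$ gives the result.
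\end{proof}

\begin{theorem}\label{thm:Cartan in text}
There is $\eps_0=\eps_0(C_d,C_P,\lambda)>0$ with the following property. Suppose that $x\notin A$ and $\Theta(A,x)<\eps_0$. Then for every sufficiently small $R>0$ there are $\chi_E,u\in\BV(X)$, both $1$-superminimizers in $B(x,2R)$, such that
\[
\chi_E^\wedge=1\ \text{ in }A\cap B(x,R),\qquad\chi_E^\vee(x)=0=u^\vee(x),\qquad
\lim_{A\ni y\to x}u^\wedge(y)=\infty .
\]
If $A$ is $1$-thin at $x$, then in addition $\{\chi_E^\vee>0\}$ is $1$-thin at $x$, and $P(E,B(x,r))/h(B(x,r))\to0$ as $r\to0$.
\end{theorem}

\begin{proof}
Take $W$ from Lemma \ref{lem:open}, let $B_0:=B(x,R)$, and let $E$ solve the $\cK_{W\cap B_0}(2B_0)$-obstacle problem. As $W$ is open, $\chi_E^\wedge=1$ in $A\cap B_0$. By \eqref{eq:BV Sobolev} and \eqref{eq:solution}, we have $\theta(B_0)\le C_3c_1(W,B_0)$ for some $C_3\ge1$.

Since $\kappa>1$, we can fix $\theta_0\in(0,\frac12)$ with $C_1(2\theta_0)^\kappa\le\theta_0$. For a ball $B$ of radius $r$ with $2B\subset2B_0$, \eqref{eq:decay} then says that
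\begin{equation}\label{eq:step}
\theta(B)\le\theta_0,\ \ c_1(W,B)\le\theta_0\quad\Longrightarrow\quad
\theta(B(z,r/4))\le\theta_0\ \text{ for all }z\in\tfrac14B .
\end{equation}
Let $\eps_0:=\theta_0/(C_2C_3)$, so that $\Theta(W,x)<\theta_0/C_3$. Assume that $R$ is so small that $c_1(W,B(x,r))\le\theta_0/C_3$ for all $r\le R$. Then $\theta(B_0)\le\theta_0$, and by induction $\theta(B(x,4^{-j}R))\le\theta_0$ for all $j\ge0$.

We improve this to density zero. Fix $m$ with $4^{m-1}\ge\lambda$, and let $r=4^{-j}R$ with $j$ so large that $c_1(W,B(z,4^{-i}r))\le\theta_0$ for all $z\in B(x,r)$ and $i=0,\ldots,m$. Apply \eqref{eq:step} once to $B(x,r)$, and then $m-1$ times to balls centered at $z$. This gives
\[
\theta(B(z,4^{-m}r))\le\theta_0<\tfrac12\quad\text{for all }z\in B(x,r/4).
\]
Let $\{z_l\}$ be a maximal $4^{-m}r$-separated subset of $B(x,r/4)$. The balls $B(z_l,4^{-m}r)$ cover $B(x,r/4)$, and their $\lambda$-dilates lie in $B(x,r/2)$ and have overlap at most $C$. By \eqref{eq:iso} and \eqref{eq:perimeter},
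\[
\mu(E\cap B(x,r/4))\le C4^{-m}r\,P(E,B(x,r/2))\le C4^{-m}\mu(B(x,r)).
\]
By doubling, the upper density of $E$ at $x$ is at most $C4^{-m}$. Since $m$ was arbitrary, $\chi_E^\vee(x)=0$.

If $A$ is $1$-thin at $x$, then so is $W$. The last two assertions of the theorem then follow from \eqref{eq:perimeter} and \eqref{eq:cap by variation}.

It remains to construct $u$. By \eqref{eq:Leibniz} and \eqref{eq:iso}, for small $r$ we have
\[
\Vert D(\eta_{B(x,2r)}\chi_E)\Vert(X)\le CP(E,B(x,2\lambda r)),
\]
and this tends to zero by \eqref{eq:no atom}. Choose $R>r_1>r_2>\ldots$ such that the left-hand side is at most $2^{-k}$ for $r=r_k$. By \eqref{eq:BV Sobolev},
\[
\psi:=\sum_{k=1}^\infty\eta_{B(x,2r_k)}\chi_E\in\BV(X).
\]
Let $u_0$ solve the $\cK_\psi(2B_0)$-obstacle problem, and let $u:=u_0\chi_E\ge\psi$. For a.e. $t>0$, the set $\{u_0>t\}\cup E$ belongs to $\cK_{W\cap B_0}(2B_0)$, so its perimeter is at least $P(E,X)$. Thus \eqref{eq:lattice} gives
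\[
P(\{u>t\},X)=P(\{u_0>t\}\cap E,X)\le P(\{u_0>t\},X).
\]
By \eqref{eq:coarea}, $u$ is also a solution, and hence a $1$-superminimizer in $2B_0$. It vanishes outside $E$, so $u^\vee(x)=0$. Finally, $u^\wedge\ge k$ in the open set $W\cap B(x,r_k)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cartan} for $p=1$]
Since $\Theta(A,x)=0$, we can take the function $\chi_E$ of Theorem \ref{thm:Cartan in text}.
\end{proof}

We turn to the converse. The hypothesis on $h$ in the next result holds whenever $\capa_1(\{x\})>0$, as one sees by testing the capacity with $\eta_{B(x,r)}$.

\begin{proposition}\label{prop:positive}
Let $x\notin A$ and $\liminf_{r\to0}h(B(x,r))>0$. If $N(A,x)<\infty$, then $A$ is $1$-thin at $x$, and so $N(A,x)=1$.
\end{proposition}

\begin{proof}
Near $x$, the set $A$ is covered by finitely many sets $\{v_i^\vee=1\}$ with $v_i$ normalized. Each of them is $1$-thin at $x$ by \eqref{eq:cap by variation} and \eqref{eq:no atom}.
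\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The measure $w\mu$ is doubling and supports a $(1,1)$-Poincar\'e inequality. It has the same minimal weak upper gradients, approximate limits, and $1$-thin sets as $\mu$. Thus Theorem \ref{thm:Cartan} gives one implication.

For the other, suppose that $c_1(A,B_k)\ge c>0$ for balls $B_k=B(x,r_k)$ with $r_k\to0$. We find $w$ for which $N(A,x)\neq1$. By Proposition \ref{prop:positive}, we can assume that $\liminf_{r\to0}h(B(x,r))=0$. Let $K>1$. After passing to a subsequence, there are $s_k$ with
\[
3r_{k+1}<s_k<r_k\qquad\text{and}\qquad h(B(x,s_k))\le K^{-2}h(B_k).
\]
Let $w:=1$ in $\bigcup_k(3B_k\setminus2B_k)$ and $w:=K$ elsewhere. We denote the total variation with respect to $w\mu$ by $\Vert\cdot\Vert_w$; all other quantities and constants refer to $\mu$.

Suppose that $v$ is normalized with respect to $w\mu$, and that $v^\vee=1$ in $A$ near $x$. Apply Lemma \ref{lem:truncation} in $(X,d,w\mu)$, first with $\phi=(1-\dist(\cdot,2B_k)/r_k)_+$, whose minimal weak upper gradient vanishes outside $3B_k\setminus 2B_k$, and then with $\phi=\eta_{B(x,2s_k)}$. For large $k$ this gives
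\[
\Vert Dv\Vert_w(2B_k)\le Ch(B_k),\qquad
\Vert Dv\Vert_w(B(x,s_k))\le CKh(B(x,s_k))\le\frac CKh(B_k).
\]
We have $w\ge1$ everywhere, and $w=K$ in the open set $2B_k\setminus\overline{3B_{k+1}}$. Therefore
\[
\Vert Dv\Vert(2B_k)\le\frac1K\Vert Dv\Vert_w(2B_k)+\Vert Dv\Vert_w(B(x,s_k))\le\frac CKh(B_k).
\]
By \eqref{eq:cap by variation}, $c\le C/K$. This is false if $K$ was chosen large enough.
\end{proof}

\section{The $1$-superminimizer topology}\label{sec:topology}

To prove Theorem \ref{thm:count}, we divide a set with finite $\Lambda$ into pieces to which Theorem \ref{thm:Cartan in text} applies. In the following proposition and its proof, constants may also depend on $q$ and $C_0$.

\begin{proposition}\label{prop:splitting}
Assume \eqref{eq:dimension}. Let $x\notin A$, $\Lambda(A,x)<L<\infty$, and $N\in\N$. Then there are sets $W_1,\ldots,W_N\subset X\setminus\{x\}$ that cover $A$ in a neighborhood of $x$ and satisfy $\Theta(W_i,x)\le C_4L/N$.
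\end{proposition}

\begin{proof}
Let $r_j:=2^{-j}$, $B_j:=B(x,r_j)$, and $A_j:=A\cap B_j\setminus B_{j+1}$. We call $h(B)$ the weight of the ball $B$. For $m\in\N$, fix $0<\delta_m\le2^{-m-3}$ with $\delta_m^{q-1}2^{2mQ}\le1/m$. Apply the definition of $\Lambda$ with $r=8r_j$, $\delta=\delta_m/8$, and $a=2^{-1},\ldots,2^{-m-1}$. If the integers $m_j$, $j\ge j_0$, tend to infinity slowly enough, then with $m=m_j$ and $\rho_j:=2^{-m}r_j$ we obtain
\begin{equation}\label{eq:uniform}
\cH_{\delta_mr_j}(A\cap B(y,4\rho))\le CLh(B(y,\rho))\quad\text{for }y\in3B_j,\ \rho_j\le\rho\le r_j .
\end{equation}
We take $j_0$ so large that $8r_{j_0}<r_0$.

Fix $j\ge j_0$ and write $m=m_j$. Let $Z_j$ be a maximal $\rho_j$-separated subset of $A_j$. It has at most $C2^{mQ}$ points, and the sets $A_{j,z}:=A_j\cap B(z,\rho_j)$, $z\in Z_j$, cover $A_j$. By \eqref{eq:dimension}, a ball of radius at most $\delta_mr_j$ that meets $A_j$ has weight at most
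\[
\sigma_j:=C\delta_m^{q-1}h(B_j).
\]
Cover each $A_{j,z}$ by such balls, all meeting $A_{j,z}$, with total weight $S\le\cH_{\delta_mr_j}(A_{j,z})+\sigma_j$. Enumerate them, and put a ball in class $i\in\{1,\ldots,N\}$ if the total weight of its predecessors lies in $[(i-1)S/N,iS/N)$. Each class then has weight at most
\[
\cH_{\delta_mr_j}(A_{j,z})/N+2\sigma_j .
\]
Let $\mathcal B_{i,j}$ consist of the balls of class $i$ for all $z\in Z_j$. They lie in the annulus $2B_j\setminus\frac14B_j$. Let $W_i$ be the union of the balls in $\mathcal B_{i,j}$ for all $j\ge j_0$. The sets $W_i$ omit $x$ and cover $A\cap B_{j_0}$.

We claim that for $y\in3B_j$ and $\rho_j\le\rho\le r_j$,
\begin{equation}\label{eq:claim}
\sum_{B'\in\mathcal B_{i,j},\ B'\cap B(y,\rho)\ne\emptyset}h(B')\le C\Big(\frac LN+\frac1{m_j}\Big)h(B(y,\rho)).
\end{equation}
Only those $z$ with $A_{j,z}\subset B(y,4\rho)$ contribute to the sum. A ball of radius at most $\delta_mr_j$ meets at most $C$ of the sets $A_{j,z}$. Hence the sum of $\cH_{\delta_mr_j}(A_{j,z})$ over these $z$ is at most $C\cH_{\delta_mr_j}(A\cap B(y,4\rho))$, which is controlled by \eqref{eq:uniform}. By \eqref{eq:Q}, the terms $2\sigma_j$ add up to at most
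\[
C2^{mQ}\delta_m^{q-1}h(B_j)\le C2^{2mQ}\delta_m^{q-1}h(B(y,\rho))\le\frac Cmh(B(y,\rho)).
\]
This proves \eqref{eq:claim}.

Now fix $i$ and $0<a\le1$. Let $y\in B(x,r)$, $\rho:=ar$, and $B:=B(y,\rho)$. Let $J$ be the set of $j$ for which some ball of $\mathcal B_{i,j}$ meets $B$. For $j\in J$ we have $r_j<8r$, so $\inf_{j\in J}m_j\to\infty$ as $r\to0$, uniformly in $y$. In particular, for small $r$ and $j\in J$ we have $\rho_j\le\rho$, and the balls of $\mathcal B_{i,j}$ have radii at most $\rho/4$.

If $j\in J$ and $r_j>\rho$, then $y\in3B_j$, and \eqref{eq:claim} applies to $B$. There are at most four such $j$, since any two of them, $j<j'$, satisfy $r_j/4<2r_{j'}+2\rho<4r_{j'}$.

If $j\in J$ and $r_j\le\rho$, then $d(x,y)<3\rho$. All balls of $\mathcal B_{i,j}$ meet $B_j$, so we apply \eqref{eq:claim} to $B_j$. If there is such a $j$, then by \eqref{eq:dimension} and doubling,
\[
\sum_{j:\,r_j\le\rho}h(B_j)\le C\sum_{j:\,r_j\le\rho}(r_j/\rho)^{q-1}h(B(x,\rho))\le Ch(B).
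\]
In total, $\cH_{\rho/4}(W_i\cap B)\le C(L/N+o(1))h(B)$ as $r\to0$, uniformly in $y$. The result follows from \eqref{eq:cap content}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Suppose that $v_1,\ldots,v_N$ are normalized and that the sets $\{v_i^\vee=1\}$ cover $A$ near $x$. By Lemma \ref{lem:boxing}, and by Lemma \ref{lem:truncation} with $\phi=\eta_{B(y,4ar)}$, for small $r$ and all $y\in B(x,r)$ we have
\[
\cH_{\delta r}(A\cap B(y,ar))\le C\sum_{i=1}^N\Vert Dv_i\Vert(B(y,2ar))\le CNh(B(y,ar)).
\]
Thus $\Lambda(A,x)\le CN$.

Conversely, assume \eqref{eq:dimension} and $\Lambda(A,x)<\infty$. Let $N$ be the least integer greater than $C_4\Lambda(A,x)/\eps_0$, and choose $L>\Lambda(A,x)$ with $C_4L/N<\eps_0$. Applying Theorem \ref{thm:Cartan in text} to each of the sets given by Proposition \ref{prop:splitting}, we get $N(A,x)\le N$.
\end{proof}

The \emph{$1$-superminimizer topology} of \cite{L} is generated by the sets $\{y\in\Om:u^\vee(y)<t\}$, where $\Om$ is open, $u$ is a $1$-superminimizer in $\Om$, and $t\in\R$. Adding a constant to a $1$-superminimizer gives a $1$-superminimizer, so a set $U\ni x$ is a neighborhood of $x$ in this topology exactly when $N(X\setminus U,x)<\infty$. Hence Theorem \ref{thm:count} gives the following.

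\begin{corollary}\label{cor:topology}
Suppose that $\mu$ has dimension greater than one near every point. Then $U\subset X$ is open in the $1$-superminimizer topology if and only if $\Lambda(X\setminus U,x)<\infty$ for all $x\in U$.
\end{corollary}

For instance, every subset of a hyperplane in $\R^n$, $n\ge2$, is closed in this topology. If $A\subset\R^2$ is the union of $k$ distinct lines through the origin, with the origin removed, then $\Lambda(A,0)$ is comparable to $k$, and hence so is $N(A,0)$.

At points of nonzero capacity, Proposition \ref{prop:positive} shows that the $1$-superminimizer and $1$-fine topologies have the same neighborhoods. For the remaining points, where \eqref{eq:dimension} fails and the capacity is zero, we give no characterization. By the next example, there is none that is insensitive to bounded changes of the measure.

\begin{example}\label{ex:comb}
Let $X$ be the tree obtained from $I:=[0,1]$ by attaching a segment $T_j$ of length $2^{-j}$ at the point $2^{-j}$, for each $j\ge1$, with the path metric. Let $x:=0$ and let $A$ be the set of free endpoints of the $T_j$. For $\alpha>0$, let $d\mu=w\,ds$, where $w(t)=t$ on $I$ and $w=\alpha2^{-j}$ on $T_j$. Different values of $\alpha$ give comparable measures.

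A ball of radius $r$ has total length at most $Cr$, and $w$ is comparable to $d(\cdot,x)$. So $\mu(B(y,r))$ is comparable to $r(r+d(y,x))$ for $r\le1$, and $\mu$ is doubling. Almost every $e\in X$ divides $X$ into two components, and in one of them, $X_e$, we have $w\le Cw(e)$. Since balls are convex, for an upper gradient $g$ of $u$ we get
\[
\int_B\int_B|u(y)-u(z)|\,d\mu\,d\mu\le2\mu(B)\int_Bg(e)\,\mu(B\cap X_e)\,ds(e)\le Cr\mu(B)\int_Bg\,d\mu .
\]
Thus the $(1,1)$-Poincar\'e inequality holds.

Let $\alpha=\frac12$, and let $E$ consist of the last $4^{-j}$ units of length of each $T_j$. Then $\chi_E^\wedge=1$ in $A$, $\chi_E^\vee(x)=0$, and $P(E,X)\le\sum_j\alpha2^{-j}$. If $\gamma_j$ is the arc from the free endpoint of $T_j$ to $1\in I$, then $\sum_j\alpha2^{-j}\chi_{\gamma_j}\le w$ a.e. Hence for Lipschitz functions,
\[
\int_Xg_u\,d\mu\ge\sum_j\alpha2^{-j}\operatorname{osc}_{\gamma_j}u .
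\]
By approximation and Fatou's lemma, $\Vert Du\Vert(X)\ge P(E,X)$ whenever $u\ge\chi_E$ and $u=0$ in $[\frac34,1]$. So $\chi_E$ is a $1$-superminimizer near $x$, and $N(A,x)=1$.

Let $\alpha=3$. If $N(A,x)<\infty$, some normalized $v$ satisfies $v^\vee=1$ at the free endpoints of infinitely many $T_j$. Since $v^\vee(x)=0$, the essential infimum of $v$ over $T_j$ tends to zero. For these $j$, with $V_j:=T_j\setminus I$, we thus have $\Vert Dv\Vert(V_j)\ge(3-o(1))2^{-j}$. Now take $\phi$ equal to $1$ in $T_j$ and decreasing linearly to zero on two short intervals of $I$ of equal length, one on each side of $2^{-j}$. Lemma \ref{lem:truncation} gives $\Vert Dv\Vert(V_j)\le2\cdot2^{-j}$, a contradiction. So $N(A,x)=\infty$. Nevertheless $\Lambda(A,x)<\infty$, because this holds for $\alpha=\frac12$ by Theorem \ref{thm:count}.
\end{example}

\section{The case $p>1$ and the Wiener criterion}\label{sec:p}

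Now let $1<p<\infty$. A function $u\in N^{1,p}_\loc(\Om)$ is a \emph{$p$-superminimizer} in $\Om$ if $\int_{\{\varphi\ne0\}}g_u^p\,d\mu\le\int_{\{\varphi\ne0\}}g_{u+\varphi}^p\,d\mu$ for all nonnegative $\varphi\in N_0^{1,p}(\Om)$.

Let $B_j:=B(x,r_j)$ with $r_j:=2^{-j}R$, and let $A\subset B_0$. There is $u\in N_0^{1,p}(2B_0)$ with $0\le u\le1$, $u=1$ in $A$, and $\int_Xg_u^p\,d\mu=\rcapa_p(A,2B_0)$; see \cite[Chapters 7 and 11]{BB}. This \emph{capacitary potential} is a $p$-superminimizer in $2B_0$.

The next lemma is what replaces the equation. Estimating the upper gradient of a variation in this way goes back to Kinnunen and Martio \cite{KiMa}. We add the term $t(2v-u)_+$, which lifts the variation back above the obstacle at a cost comparable to the energy of $v$.

\begin{lemma}\label{lem:Caccioppoli}
Let $u$ be the capacitary potential of $A$. Let $f\colon[0,1]\to[0,1]$ be Lipschitz, nondecreasing, and $C^1$ except possibly at one point, where we set $f'=0$. Assume that $f(0)=0$. Let $\zeta\colon X\to[0,1]$ be Lipschitz, and let $0\le v\in N_0^{1,p}(2B_0)$ with $v\ge1$ in $A\cap\{\zeta>0\}$. Then
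\[
\int_X\zeta f'(u)g_u^p\,d\mu\le\int_Xf(u)g_u^{p-1}g_\zeta\,d\mu+2^p\int_Xg_v^p\,d\mu .
\]
\end{lemma}

\begin{proof}
For small $t>0$, let
\[
u_t:=u-t\zeta f(u)+t(2v-u)_+\in N_0^{1,p}(2B_0).
\]
In $A\cap\{\zeta>0\}$ we have $u_t\ge1-t+t=1$, and in the rest of $A$ we have $u_t\ge u=1$. Thus $u_t$ is a test function for $\rcapa_p(A,2B_0)$.

Let $D:=\{2v>u\}$. Along $p$-almost every curve, parametrized by arc length, $u$, $v$, and $\zeta$ are absolutely continuous, with derivatives bounded a.e. in absolute value by $g_u$, $g_v$, and $g_\zeta$. Along such a curve, a.e.
\[
u_t'=\big(1-t\zeta f'(u)-t\chi_D\big)u'-tf(u)\zeta'+2t\chi_Dv' ,
\]
and the first coefficient is nonnegative for small $t$. By \cite[Lemma 2.14]{BB}, it follows that $g_{u_t}\le g_u+tG$, where
\[
G:=-\big(\zeta f'(u)+\chi_D\big)g_u+f(u)g_\zeta+2\chi_Dg_v\in L^p(X).
\]
By minimality, $\int_Xg_u^p\,d\mu\le\int_X(g_u+tG)^p\,d\mu$. Differentiating at $t=0$ gives $\int_Xg_u^{p-1}G\,d\mu\ge0$, that is,
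\[
\int_X\zeta f'(u)g_u^p\,d\mu\le\int_Xf(u)g_u^{p-1}g_\zeta\,d\mu+\int_D(2g_v-g_u)g_u^{p-1}\,d\mu .
\]
The last integrand is positive only where $g_u<2g_v$, so it is at most $(2g_v)^p$.
\end{proof}

The test functions and the idea of the iteration in the next proof are those of Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{theorem}\label{thm:potential}
The capacitary potential $u$ of $A\subset B_0$ satisfies
\[
u^\vee(x)\le C\sum_{j=0}^\infty c_p(A,B_j)^{1/(p-1)} .
\]
\end{theorem}

\begin{proof}
Let $b_j:=c_p(A,B_j)^{1/(p-1)}$. We can assume that $\sum_jb_j<\infty$, and that $b_0>0$, since otherwise $u=0$ a.e. Fix $\tau>1$ so close to $1$ that
\[
\beta:=\tau(p-1)\le\min\{p,\kappa(p-\tau)\}.
\]
Let $k\ge0$, $\delta>0$, and $w:=(u-k)_+/\delta$. We claim that
\begin{equation}\label{eq:recursion}
\fint_{B_{j+1}}(w-1)_+^\beta\,d\mu\le C_5\Big(\fint_{B_j}w^\beta\,d\mu+\Big(\frac{b_j}\delta\Big)^{p-1}\Big)^\kappa ,
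\end{equation}
and that for $j=0$ the integral on the right can be omitted.

Put $F:=1-(1+w)^{1-\tau}$ and $\Psi:=(1+w)^{1-\tau/p}-1$. Note that $p-\tau\le\beta\le p$ and $\beta\le\kappa(p-\tau)$. Considering $w\le1$ and $w\ge1$ separately, we find
\begin{equation}\label{eq:elementary}
F^p(1+w)^\beta+\Psi^p\le Cw^\beta,\qquad(w-1)_+^\beta\le C\Psi^{\kappa p}.
\end{equation}
Moreover, $g_\Psi^p\le(1+w)^{-\tau}g_w^p$.

Let $j\ge1$ and $\eta:=\eta_{B_j}$. Apply Lemma \ref{lem:Caccioppoli} with $f(u)=F$, $\zeta=\eta^p$, and test functions $v$ for $\rcapa_p(A\cap B_j,2B_j)$. Since $g_w=\chi_{\{u>k\}}g_u/\delta$, dividing by $\delta^{p-1}$ gives
\begin{align*}
(\tau-1)\int_X\eta^p(1+w)^{-\tau}g_w^p\,d\mu
&\le p\int_XF\eta^{p-1}g_w^{p-1}g_\eta\,d\mu\\
&\quad+2^p\delta^{1-p}\rcapa_p(A\cap B_j,2B_j).
\end{align*}
By Young's inequality,
\[
pF\eta^{p-1}g_w^{p-1}g_\eta\le\frac{\tau-1}2\eta^p(1+w)^{-\tau}g_w^p+CF^p(1+w)^\beta g_\eta^p .
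\]
We absorb the first term and use $g_{\eta\Psi}\le\eta g_\Psi+\Psi g_\eta$ together with \eqref{eq:elementary}. This yields
\[
r_j^p\fint_{B_j}g_{\eta\Psi}^p\,d\mu\le C\fint_{B_j}w^\beta\,d\mu+C\Big(\frac{b_j}\delta\Big)^{p-1}.
\]
Now \eqref{eq:recursion} follows from \eqref{eq:Sobolev} applied to $\eta\Psi$, and \eqref{eq:elementary}. For $j=0$ we take $\zeta\equiv1$ instead. Then there is no term containing $g_\zeta$, and we apply \eqref{eq:Sobolev} to $\Psi\in N_0^{1,p}(2B_0)$. This proves the claim.

Fix $\sigma>0$ with $2^\beta C_5(2\sigma)^\kappa\le\sigma$, and let $M:=\sigma^{-1/(p-1)}$. Define
\[
\delta_0:=Mb_0,\quad\delta_{j+1}:=\tfrac12\delta_j+Mb_{j+1},\qquad k_0:=0,\quad k_{j+1}:=k_j+\delta_j,
\]
and $w_j:=(u-k_j)_+/\delta_j$. Then $(b_j/\delta_j)^{p-1}\le\sigma$ and $w_{j+1}\le2(w_j-1)_+$. By \eqref{eq:recursion} and induction,
\[
\fint_{B_j}w_j^\beta\,d\mu\le\sigma\quad\text{for all }j\ge1 .
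\]
The levels $k_j$ increase to $k_\infty:=\sum_j\delta_j=2M\sum_jb_j$, and $\delta_j\to0$. For any $t>k_\infty$ we thus have
\[
\frac{\mu(\{u>t\}\cap B_j)}{\mu(B_j)}\le\sigma\Big(\frac{\delta_j}{t-k_\infty}\Big)^\beta\to0 .
\]
By doubling, $u^\vee(x)\le k_\infty$.
\end{proof}

By \eqref{eq:compare}, for any set $A\subset X$ we have
\begin{equation}\label{eq:sum integral}
\sum_{j=0}^\infty c_p(A,B_j)^{1/(p-1)}\le C\int_0^{2R}c_p(A,B(x,r))^{1/(p-1)}\,\frac{dr}r ,
\end{equation}
and the right-hand side tends to zero with $R$ if $A$ is $p$-thin at $x$.

\begin{proof}[Proof of Theorem \ref{thm:Cartan} for $p>1$]
By \cite[Lemma 4.7]{BBL-WC}, there is an open set $W\supset A$ that is $p$-thin at $x$. Let $u$ be the capacitary potential of $W\cap B_0$. Then $u^\wedge=1$ in $W\cap B_0$. By Theorem \ref{thm:potential} and \eqref{eq:sum integral}, $u^\vee(x)<\eps$ if $R$ is small.
\end{proof}

The lower semicontinuous regularization of this $u$ is $p$-superharmonic, equals $1$ in $W\cap B_0$, and is less than $\eps$ at $x$. So we also obtain the Cartan property in its classical form.

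Finally, let $\Om$ be as in Theorem \ref{thm:Wiener}. For a Lipschitz function $f$, let $H_\Om f$ be the continuous minimizer of $\int_\Om g_v^p\,d\mu$ among functions $v$ with $v-f\in N_0^{1,p}(\Om)$. A point $x\in\partial\Om$ is \emph{regular} if $H_\Om f(y)\to f(x)$ as $\Om\ni y\to x$, for every such $f$. We need two known facts.
\begin{itemize}
\item Regularity is local: $x$ is regular for $\Om$ if and only if it is regular for $\Om\cap B(x,R)$ \cite[Theorem 6.1]{BB-R}.
\item If $u\in N^{1,p}(X)$ is a $p$-superminimizer in a neighborhood of $\overline\Om$ and $f\le u$ outside $\Om$, then $H_\Om f\le u$ a.e. in $\Om$. This is the comparison principle, see \cite[Section 3]{BBL-WC}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:Wiener}]
If $X\setminus\Om$ is not $p$-thin at $x$, then $x$ is regular by \cite{BMS,JB-F}. Suppose that it is $p$-thin. By Theorem \ref{thm:potential} and \eqref{eq:sum integral}, we can choose $R$ such that the capacitary potential $u$ of $B_0\setminus\Om$ satisfies $u^\vee(x)<\frac12$.

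Let $G:=\Om\cap B_0$ and $f:=\eta_{B_0}$. Then $f\le u$ outside $G$, and so $H_Gf\le u$ a.e. in $G$. For every $r\le R$, the set $\{u\le\frac12\}\cap B(x,r)$ has positive measure. It lies in $G$, because $u=1$ in $B_0\setminus\Om$. Therefore
\[
\liminf_{G\ni y\to x}H_Gf(y)\le\tfrac12<1=f(x).
\]
Thus $x$ is not regular for $G$, and hence not for $\Om$.
\end{proof}

\end{document}
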